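\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FOPZ}{\mathsf{FOP}_{\mathbb Z}}
\newcommand{\tOh}{\tilde O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\ip}[1]{\langle #1\rangle}
\title{Beating the Baseline for Linear Integer Arithmetic:\\ Aligning Additive Table Lookups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gokaj and K\"unnemann introduced the class $\FOPZ$ of sentences of linear integer arithmetic whose variables range over $n$-element sets. A sentence with $k$ quantifiers can be decided in time $\tOh(n^{k-1})$. They showed that a faster $3$-SUM algorithm improves this baseline for sentences built from three inequalities. Now that such an algorithm exists, we ask how much of the remaining class can be improved. We obtain two unconditional results, valid for every quantifier structure:
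\begin{enumerate}
\item \emph{Every} sentence with $k\ge4$ quantifiers can be decided deterministically in time $O(n^{k-1-\epsilon})$.
\item A sentence with three quantifiers can be decided in expected time $O(n^{2-\epsilon})$ if each of its clauses has at most three inequalities. The numbers of clauses and of equations are unrestricted.
\end{enumerate}
Here $\epsilon>0$ depends on the sentence. Our central result is algebraic: the row sums of the entrywise product of any constant number of $n\times n$ Hankel matrices, each with its own arbitrary row and column permutation, can be computed in truly subquadratic time. Three-quantifier sentences with wider clauses remain open.
\end{abstract}

\section{Introduction}

Many quadratic-time algorithms have the same shape. They run through all pairs $(a,b)$ from two lists, add some numbers attached to $a$ and $b$, and look the sums up in tables. With a single lookup this is the textbook algorithm for $3$-SUM. With several lookups it finds arithmetic progressions and hypercliques. With a range query in place of the lookups, it decides any three-quantifier sentence of linear integer arithmetic.

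Gokaj and K\"unnemann~\cite{GK} organized such problems into the class $\FOPZ$, and asked how much of it would benefit from a truly subquadratic algorithm for $3$-SUM. They proved that the existential sentences and the sentences with at most three inequalities would. For the rest of the class they pointed to a barrier: it contains $3$-uniform hyperclique detection.

Both $3$-SUM~\cite{AV} and hyperclique detection~\cite{Fis,ALPPW,CIMYa} have since received polynomially faster algorithms. This removes the barrier, but it does not supply an algorithm for the class. In a hyperclique instance, all constraints are compatible with one product structure on the search space. In a general sentence, every constraint may order the input elements in its own way, and these orders can be unrelated. This leads to our question:

\begin{center}
\em Can exhaustive search be beaten for arbitrarily many unrelated additive constraints?
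\end{center}

\subsection{Our approach}

We recall the class from~\cite{GK}. Fix a sentence $\phi=Q_1x_1\dots Q_kx_k:\psi$, where $x_i$ is an integer vector of fixed dimension $d_i$ and $\psi$ is a Boolean combination of linear equations and inequalities. The problem $\FOPZ(\phi)$ is to decide $\phi$ when $x_i$ ranges over a given set $A_i\subseteq\Z^{d_i}$ of size at most $n$. Additive constants in $\psi$ may be part of the input. All input numbers are bounded by a fixed polynomial in $n$. The \emph{baseline algorithm} enumerates $k-1$ variables and handles the last one by range searching, in time $\tOh(n^{k-1})$.

We replace the last quantifier by constantly many table lookups, and then count the surviving tuples algebraically. The main step brings unrelated lookups into a common order, a few bits at a time. Throughout, $[n]=\{0,\dots,n-1\}$, logarithms are binary, and we use a word RAM with $O(\log n)$-bit words.

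\subsection{Our Contributions}

\subsubsection{Any constant number of lookups can be summed in subquadratic time}

\begin{theorem}\label{thm:pair}
For every $L$ there is $\epsilon_L>0$ with the following property. We are given sets $A,B$ of size at most $n$ and, for $\ell=1,\dots,L$, maps $f_\ell:A\to[n]$, $g_\ell:B\to[n]$ and a table $F_\ell:[2n]\to\Z$ with polynomially bounded entries. Then the sums
\[\sum_{b\in B}\ \prod_{\ell=1}^L F_\ell\big(f_\ell(a)+g_\ell(b)\big)\qquad(a\in A)\]
can all be computed deterministically in time $O(n^{2-\epsilon_L})$.
\end{theorem}

For $L=1$ this is the fast Fourier transform. If the maps are fixed linear functions of integers $a$ and $b$, the sums count patterns such as arithmetic progressions, which the hyperclique algorithms can detect~\cite{DFG,Fis,ALPPW}. In Theorem~\ref{thm:pair} the maps are arbitrary.

\subsubsection{Three quantifiers beyond inequality dimension three}

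Consider $\phi=Q_1a\,Q_2b\,Q_3c:\psi$. Let $\psi^*=\psi$ if $Q_3=\exists$, and $\psi^*=\neg\psi$ otherwise. A \emph{literal} is a linear equation, disequation or inequality. It is \emph{linking} if it involves $c$ and at least one of $a,b$.

\begin{definition}
A conjunction of literals is \emph{narrow} if its linking literals, apart from equations, are either at most three inequalities or any number of disequations. The sentence $\phi$ is \emph{narrow} if $\psi^*$ is equivalent to a disjunction of narrow conjunctions, which we call its clauses.
\end{definition}

\begin{theorem}\label{thm:three}
For every narrow three-quantifier sentence $\phi$ there is $\epsilon>0$ such that a Las Vegas algorithm solves $\FOPZ(\phi)$ in expected time $O(n^{2-\epsilon})$.
\end{theorem}

For arbitrary quantifier structures, the best previous result that we know combines \cite[Theorem~5]{GK} with~\cite{AV}. It requires \emph{inequality dimension} at most $3$: the entire formula must be a Boolean function of three inequalities, and an equation already uses two of them. All such sentences are narrow. So are all sentences that use only $=$ and $\ne$, in any dimension.

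Narrow sentences lie on both sides of the barrier from~\cite{GK}. To find six vertices forming a $3$-uniform hyperclique, let $a$ and $b$ range over vertex triples and $c$ over non-edges.

\subsubsection{Every sentence with at least four quantifiers beats the baseline}

With one more quantifier, no restriction is needed.

\begin{theorem}\label{thm:four}
For every sentence $\phi$ with $k\ge4$ quantifiers there is $\epsilon>0$ such that $\FOPZ(\phi)$ can be solved deterministically in time $O(n^{k-1-\epsilon})$.
\end{theorem}

In Theorems~\ref{thm:three} and~\ref{thm:four}, $\epsilon$ may also depend on the polynomial that bounds the input numbers. Our exponents are extremely small, and we do not optimize them.

These theorems fall short of the whole class in one place: three-quantifier sentences that are not narrow. This includes the two complete problems of~\cite{GK}, Pareto Sum Verification and Hausdorff Distance under $n$ Translations, in dimension $d\ge4$. Section~\ref{sec:future} explains what is missing.

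\paragraph*{Further Applications.}
By Theorem~\ref{thm:four}, in every fixed dimension $d$ we can verify in time $O(n^{3-\epsilon(d)})$ that a set $C$ dominates a threefold sumset $A_1+A_2+A_3$. The same bound holds for deciding the $L_\infty$ Hausdorff distance under the $n^2$ translations of a given sumset. Lemma~\ref{lem:sparse} counts, in truly subquadratic expected time, the copies of any fixed pattern whose points are integer linear functions of two of them. Examples are $j$-term progressions among $n$ polynomially bounded integers, and squares among $n$ lattice points.

\subsection{Further Related Work}

Fine-grained completeness for logically defined classes goes back to Gao et al.~\cite{GIKW}. An et al.~\cite{An} studied the subclass of $\FOPZ$ that only compares coordinates, and proved its hyperclique hardness. Angrick et al.~\cite{ABGK} reduce the discrete Hausdorff distance under translation to $3$-SUM for $d\le3$. Chan et al.~\cite{CIMYb} improve $k$-SUM for odd $k$, which by~\cite{GK} improves the corresponding existential fragments.

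Our closest technical predecessors are the hyperclique algorithms of Fischer~\cite{Fis} and of Alman et al.~\cite{ALPPW}. They rewrite an inner product as a shorter one plus inner products in which two indices have been swapped. Fischer notes that this identity also occurs in a recent refutation of ETH. Lemma~\ref{lem:swap} is a version of their idea that averages over an error-correcting code. It is also related to Pan's aggregation~\cite{Pan}. We combine it with the self-correction of polynomials along lines, due to Beaver and Feigenbaum~\cite{BF} and used in fine-grained complexity by Ball et al.~\cite{BRSV}. What we add is the use of input-dependent swaps to align lookups, and an induction that pays for all terms this creates. The $3$-SUM algorithm of~\cite{AV} is used only in Lemma~\ref{lem:sparse}.

\section{Technical Overview}

\paragraph*{Aligning two lookups.}
Call $f_\ell(a)$ the \emph{address} of row $a$ in the $\ell$-th lookup. Two lookups with the same row and column addresses merge into one, by multiplying their tables. We therefore try to make the address of every row equal to its index.

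Write the sum as an inner product $\ip{U,V}$, with the lookup to be aligned inside $V$. Label each row by a short block $v$ of its index and the corresponding block $w$ of its address. Exchanging bits between $v$ and $w$ permutes the rows. If we apply this permutation to $V$ alone, address and index agree afterwards on the exchanged bits. For a group of $K$ such permutations, $\ip{U,V}$ equals an inner product of orbit sums, which is $K$ times shorter, minus $K-1$ permuted inner products. A code makes each of the latter gain a constant fraction of the block, although $K$ is an arbitrarily small power of $n$. Self-correction ensures that all labels $(v,w)$ are about equally frequent.

\paragraph*{Computing the orbit sums.}
Computing orbit sums is a problem of the same kind, with an extra factor that has few distinct rows. For $V$, which has one lookup fewer, we use induction. For $U$ we face one lookup and \emph{two} factors with few distinct rows. A swap between row bits and column bits turns one of them into a factor with few distinct columns. The resulting base cases are solved by aligning once more, now with FFT and matrix multiplication providing the orbit sums.

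\paragraph*{From lookups to sentences.}
A narrow sentence needs constantly many lookups in tables of essentially linear size. A general sentence needs constantly many lookups in tables of size $n^{1+\eta}$, for a fixed small $\eta$. Such long addresses can be aligned only in part. With a fourth quantifier, a third variable is summed over. It provides a large batch of instances with the same unaligned bits, which lets rectangular matrix multiplication finish the job.

\section{Blocked matrices and swaps}\label{sec:setup}

We fix a large constant $t$ and let $e$ grow. Let $p$ be a prime in $(2^{e-1},2^e]$, and put $N=2^{te}$ and $\II=[2^e]^t$. An element $a\in\II$ has $t$ \emph{digits} and $\log N$ \emph{bits}. Its digitwise reduction modulo $p$ is $u(a)\in\F_p^t$. Matrices are over $\F_p$ and have $O(N)$ rows and columns unless we say otherwise. We write $U\circ V$ for the entrywise product and $\ip{U,V}$ for the sum of its entries. Hidden constants may depend on $t$.

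A matrix is \emph{$\gamma$-row-blocked} if its rows are partitioned into $O(N^{1-\gamma})$ classes of equal rows. It is given by one row of indeterminates per class. \emph{Column-blocked} matrices are defined symmetrically. We always assume $\gamma\le1/2$. The letters $R,Z$ denote row-blocked matrices and $S$ denotes a column-blocked one. A \emph{lookup factor} is a matrix
\[M(a,b)=\alpha(a)\beta(b)\,F\big(f(a)+g(b)\big),\]
with explicit weights $\alpha(a),\beta(b)\in\F_p$, explicit addresses $f(a),g(b)\in\F_p^t$, and a polynomial $F$ given by its table on $\F_p^t$. The total degrees of the polynomials in an instance sum to at most $p-2$.

\begin{definition}
A family of tasks is \emph{fast} if there are $\epsilon>0$ and $t_0$ such that, for every fixed $t\ge t_0$ and all large $e$, we can construct in time $O(N^{2-\epsilon})$ an arithmetic circuit that computes the output from the indeterminates. We call $\epsilon$ the \emph{savings}.
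\end{definition}

The savings may depend on parameters of the family, such as $\gamma$, but not on $t$ or on hidden constants. We take them small enough that an instance has size $O(N^{2-\epsilon})$. We use four standard facts about circuits, all of which are constructive.
\begin{itemize}
\item[(F1)] An $x\times y$ by $y\times z$ matrix product with $x,y,z\ge N^\gamma$ costs $O(xyzN^{-\gamma/6})$~\cite{Str}.
\item[(F2)] For every $\eta>0$, such a product with $y\le N$ and $x,z\ge y^{10}$ costs $O(xzN^\eta)$~\cite{Cop}. The underlying rational algorithm works modulo all large primes.
\item[(F3)] All first partial derivatives of a polynomial cost a constant factor more than the polynomial itself~\cite{BS}.
\item[(F4)] Convolution in a constant number of dimensions takes near-linear time~\cite{CK}.
\end{itemize}

An instance with $\gamma$-blocked $R$ and $S$ can be \emph{normalized} as follows. Let $r=\lfloor\gamma t\rfloor$. Cut each class of $R$ into chunks of $2^{re}$ rows, filling up with rows of weight zero. This leaves $O(N)$ rows. Treat the columns likewise. After splitting into $O(1)$ instances, rows and columns are indexed by $\II$, $R$ does not depend on the last $r$ row digits, and $S$ does not depend on the last $r$ column digits. For large $t$ we have $2^{re}\ge N^{\gamma/2}$.

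A vector $\tau\in\F_2^d$ acts on pairs $(v,w)\in\{0,1\}^d\times\{0,1\}^d$ by exchanging $v_i$ and $w_i$ wherever $\tau_i=1$. If $U$ is a function of $(v,w)$ and further arguments, $U^\tau$ denotes its composition with this action.

\begin{lemma}[Swapping]\label{lem:swap}
Let $K\le2^{d/8}$ be a power of two. In time $\tOh(4^d)$ we can find a subgroup $H\le\F_2^d$ of size $K$ whose nonzero elements have weight at least $d/4$. At most a $1/K$ fraction of the pairs $(v,w)$ have a nontrivial stabilizer, so there are at most $2\cdot4^d/K$ orbits. The function $\overline U=\sum_{\tau\in H}U^\tau$ is constant on orbits, and
\[\ip{U,V}=\ip{\overline U,V}-\sum_{\tau\ne0}\ip{U^\tau,V},\qquad \ip{U^\tau,V}=\ip{U,V^\tau}.\]
\end{lemma}
\begin{proof}
Choose generators greedily. At most $2^{d/8}2^{0.82d}<2^d$ vectors lie within distance $d/4$ of the current subgroup, so we never get stuck. Each nonzero $\tau$ fixes at most a $2^{-d/4}\le K^{-2}$ fraction of the pairs. The first identity is the definition of $\overline U$. The second holds because $\tau$ acts as an involution.
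\end{proof}

\section{Aligning the addresses of a factor}

In this section the rows are indexed by $\II$. Fix $0<\sigma\le1/100$ and let $s=\lceil\sigma t\rceil$, so that $s\le2\sigma t$ for large $t$. A \emph{cell} is a set of $2^{se}$ rows that agree outside the last $s$ digits.

\begin{definition}
A \emph{grid partition} with parameter $\gamma$ is specified as follows. There is a set $T$ of at most $2s$ digit positions that includes the last $s$. A \emph{tile} is a set of $2^{e|T|}$ rows that agree outside $T$. The rows of each tile have distinct labels $(i,\mu,\nu)\in I\times[K]\times[K']$, where $K,K'\ge N^\gamma$ and $|I|KK'=O(2^{e|T|})$. Rows of a tile with the same $(i,\mu)$ lie in one cell. The \emph{classes} consist of the rows of a tile with the same $(i,\nu)$. The \emph{class sums} of a matrix are the sums of its rows over these $O(N/K)$ classes.
\end{definition}

We align any factor of the form $M(a,b)=\alpha(a)\Phi(f(a),b)$, where $f(a)$ is a vector of at least $t$ elements of $\F_p$ and each $\Phi(\cdot,b)$ is a polynomial of total degree at most $p-2$. It is \emph{row-aligned} if the first $t$ coordinates of $f(a)$, minus $u(a)$, take at most $N^{6\sigma}$ values on the rows with $\alpha(a)\ne0$. A \emph{rearrangement} of $V=M\circ V'$ replaces $\alpha$ and $f$ by other explicit functions, and $V'(a,b)$ by $V'(\pi(a),b)$ for an explicit map $\pi$.

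\begin{lemma}[Alignment]\label{lem:align}
Consider a family of pairs $(U,V)$ with $V=M\circ V'$ that is closed under rearrangements of $V$. Suppose that the following tasks are fast:
\begin{enumerate}
\item[(a)] for each $\gamma'>0$, the class sums of $U$ for grid partitions with parameter $\gamma'$;
\item[(b)] for each $\gamma'>0$, $\ip{Z,V}$ for $\gamma'$-row-blocked $Z$;
\item[(c)] $\ip{U,V}$ when $M$ is row-aligned.
\end{enumerate}
Then $\ip{U,V}$ is fast on the whole family.
\end{lemma}

\begin{proof}
Let $s_0=\lfloor s/2\rfloor\ge\sigma t/3$ and $d=s_0e$. Divide the first $t-s$ digit positions into at most $3/\sigma$ blocks of $s_0$ positions, ignoring fewer than $s_0$ leftover positions. We process the blocks in turn. Let $T$ consist of the current block and the last $s$ positions.

\emph{Spreading step.} Within each cell, group the rows by the value of $f$ on the block. Within each group, assign vectors $\xi(a)\in\F_p^{s_0}$ by cycling through all of them. Let $M_\lambda$ be obtained from $M$ by adding $\lambda\xi(a)$ to the block of $f(a)$. A univariate polynomial of degree at most $p-2$ sums to zero over $\F_p$. Hence
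\[M=-\sum_{\lambda\ne0}M_\lambda,\]
and we treat the $p-1$ summands separately. Fix $\lambda\ne0$. In a group of $m$ rows, each new block value occurs at most $\lceil m/p^{s_0}\rceil$ times. In a cell, it therefore occurs at most
\[2^{se}/p^{s_0}+p^{s_0}\le K':=2^{s_0+1}\,2^{se-d}\]
times. Note that $K'\ge N^{\sigma/2}$.

Give the rows of each tile distinct labels $(v,w,\nu)\in\{0,1\}^d\times\{0,1\}^d\times[K']$. Here $v$ is the block of the row index, and $w$ is the binary expansion of the block of the new address. Rows with the same $v$ form a cell. These labels stay fixed until the block is finished. Starting from $J=\emptyset$, we maintain a set $J\subseteq[d]$ with this invariant:
\begin{quote}
If row $a$ has label $(v,w,\nu)$ and $\alpha(a)\ne0$, then the block of $f(a)$ is, modulo $p$, the digit vector whose bits are those of $v$ on $J$ and those of $w$ outside $J$.
\end{quote}

\emph{Swap step.} Suppose $d-|J|>\sigma d$. Extend $U$ and $V$ by zero rows for unused labels. Apply Lemma~\ref{lem:swap} to the positions outside $J$, with $K=2^{\lfloor\kappa\log N\rfloor}$ for a constant $0<\kappa\le\sigma^2/24$ chosen below. This is allowed since $d-|J|>\sigma^2(\log N)/3$.

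Let $i$ denote the orbit of $(v,w)$, and let $\mu$ be the position of $(v,w)$ in that orbit. Since $4^dK'=O(2^{e|T|})$, this defines a grid partition with parameter $\kappa/2$. On a class belonging to an orbit $o$, every row of $\overline U$ is $K/|o|$ times the class sum of $U$. Thus (a) computes $\overline U$, and then (b) computes $\ip{\overline U,V}$.

For $\tau\ne0$, the restriction of $V^\tau$ to the actual rows is a rearrangement of $V$. The row labelled $(v,w,\nu)$ now has the weight and address of the row labelled $(v',w',\nu)$, or weight zero if that label is unused. Here $v'=v$ on $J$, while $w'=v$ on the support of $\tau$ and $w'=w$ elsewhere. So $V^\tau$ satisfies the invariant for $J\cup\operatorname{supp}\tau$, and $d-|J|$ has shrunk to at most three quarters of its value. We continue with each $\ip{U,V^\tau}$.

\emph{Outcome.} After $O(\log(1/\sigma))$ swap steps we have $d-|J|\le\sigma d$. On the block, $f(a)-u(a)$ then takes at most $3^{\sigma d}$ values on the rows of nonzero weight. Later steps preserve this. Spreading changes only other coordinates, and a swap copies the address of a row that agrees with $a$ on all finished blocks. At the end, $f(a)-u(a)$ takes at most $3^{\sigma te}p^{2s}\le N^{6\sigma}$ values, so (c) applies.

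\emph{Running time.} The number of steps on any branch is bounded in terms of $\sigma$ alone. We show by induction on $j$ that instances with at most $j$ remaining steps are fast, with savings $\epsilon_j$. For $j=0$ this is (c). A spreading step creates fewer than $N^{1/t}$ instances, which is at most $N^{\epsilon_{j-1}/2}$ for large $t$. In a swap step we choose $\kappa=\min\{\epsilon_{j-1}/2,\sigma^2/24\}$. Its recursive instances then cost $O(N^{2-\epsilon_{j-1}/2})$ in total. Its remaining term has positive savings by (a) and (b) with $\gamma'=\kappa/2$. Hence $\epsilon_j>0$, independently of $t$.
\end{proof}

The symmetric statement makes a factor \emph{column-aligned}. For a lookup factor this changes neither $\alpha$ nor $f$, so it preserves row alignment. A factor with both properties is \emph{aligned}. The proof never uses the number of columns. It holds equally for $N^2$ columns, with $N^{3-\epsilon}$ in the definition of fast.

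Our first source of class sums is the following.

\begin{lemma}\label{lem:RS}
Suppose that $R$ is constant on cells and the classes of $S$ have at least $N^\gamma$ columns each. Then the class sums of $R\circ S$ are fast for grid partitions with any fixed parameter.
\end{lemma}
\begin{proof}
Fix a tile, an index $i$ and a class $\Gamma$ of $S$. On these entries, $R$ depends only on $(\mu,b)$ and $S$ only on $(\nu,\mu)$. Use zeros for unused labels. The sums over $\mu$ then form a $K'\times K$ by $K\times|\Gamma|$ product. Evaluating all these products naively costs $O(N^2)$, so (F1) gives positive savings.
\end{proof}

\section{Summing products of lookups in subquadratic time}

\subsection{A single lookup}

\begin{lemma}\label{lem:fft}
For each $\gamma>0$, $\ip{Z,M}$ is fast for a $\gamma$-row-blocked $Z$ and a lookup factor $M$.
\end{lemma}
\begin{proof}
For each class $\Gamma$ of $Z$, one convolution gives $\sum_{a\in\Gamma}\alpha(a)F(f(a)+y)$ for all $y\in\F_p^t$. The total time is $\tOh(N^{2-\gamma})$.
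\end{proof}

\begin{lemma}\label{lem:one}
For each $\gamma>0$, $\ip{R\circ S,M}$ is fast for $\gamma$-blocked $R,S$ and a lookup factor $M$.
\end{lemma}
\begin{proof}
Normalize, and let $\sigma=\gamma/50$. Apply Lemma~\ref{lem:align} with $U=R\circ S$ and $V=M$, first to the rows and then to the columns. Lemmas~\ref{lem:RS} and~\ref{lem:fft} give (a) and (b). It remains to handle an aligned $M$.

Split the rows by the value of $f(a)-u(a)$ and the columns by that of $g(b)-u(b)$. This writes $M$ as a sum of at most $N^{12\sigma}$ factors
\begin{equation}\label{eq:exact}
\alpha'(a)\beta'(b)F'\big(u(a)+u(b)\big),
\end{equation}
where $F'$ is a shift of $F$. Consider one of them, and fix all but the last $r$ digits of $a$ and of $b$. Now $R\beta'$ depends only on $b$, and $S\alpha'$ only on $a$. So the sum over the remaining digits is obtained from one convolution of size $O(2^{re})$. The total time is $\tOh(N^{2-\gamma/2+12\sigma})$.
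\end{proof}

A matrix $W$ on $\II\times\II$ is \emph{$\gamma$-symmetric} if, for some $d\le(\log N)/100$, it is invariant under a group $H$ as in Lemma~\ref{lem:swap} with $|H|\ge N^\gamma$. The group acts on the first $d$ bits of the row and the first $d$ bits of the column. Such a matrix is given by one indeterminate per orbit.

\begin{lemma}\label{lem:sym}
For each $\gamma>0$, $\ip{W,M}$ is fast for a $\gamma$-symmetric $W$ and a lookup factor $M$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:align} to the rows and then to the columns, with $U=W$, $V=M$ and $\sigma=\gamma/50$. Lemma~\ref{lem:fft} gives (b).

We verify (a) for rows; columns are symmetric. Let $D=2^{e|T|}\le N^{4\sigma}$ be the tile size. Let $H_0$ be the subgroup of $H$ that exchanges no bit belonging to a digit in $T$. Then $|H_0|\ge|H|/D\ge D^{10}$. Write a column as $(y,b')$, where $y$ consists of its first $d$ bits. The group $H_0$ acts on the pairs (tile, $y$). Each such pair determines a $D\times(N/2^d)$ submatrix of $W$, and pairs in the same orbit determine the \emph{same} submatrix.

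The class sums for a pair are obtained by multiplying its submatrix from the left by a $0/1$ matrix with $O(D/K)$ rows. For an orbit of size $|H_0|$, stack the $0/1$ matrices of all its pairs and multiply once. The inner dimension is $D$ and both outer dimensions are at least $D^{10}$. By (F2), these products cost $O(N^{2+\eta}/K)$ in total, for any $\eta>0$. We take $\eta=\gamma'/2$, where $K\ge N^{\gamma'}$. Smaller orbits contain at most a $1/|H|$ fraction of the pairs, and we handle them naively in time $O(N^{2-\gamma})$.

For an aligned $M$, consider again the factors~\eqref{eq:exact}. Exchanging bits in the same position of $a$ and $b$ does not change $u(a)+u(b)$. So both $W$ and $F'(u(a)+u(b))$ are constant on $H$-orbits, and it suffices to sum $\alpha'(a)\beta'(b)$ over each orbit. For a fixed orbit $o$ of the first $d$ bits, these sums form an $(N/2^d)\times|o|$ by $|o|\times(N/2^d)$ product. By (F2), the total time is $O(N^{2-\gamma/2+12\sigma})$.
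\end{proof}

\subsection{Two row-blocked matrices}

A \emph{$\gamma$-crossed pair} $(R,Z)$ has $O(N)$ rows, indexed by $(i,\mu,\nu)\in I\times[K]\times[K']$ with $K,K'\ge N^\gamma$. The matrix $R$ does not depend on $\nu$, and $Z$ does not depend on $\mu$.

\begin{lemma}\label{lem:cross}
Consider a family of matrices $V$ that is closed under permuting and deleting rows or columns, and under adding zero rows or columns. Suppose that $\ip{R\circ S,V}$ for blocked $R,S$ and $\ip{W,V}$ for symmetric $W$ are fast for every positive parameter. Then, for every $\gamma>0$, $\ip{R\circ Z,V}$ is fast for $\gamma$-crossed pairs.
\end{lemma}
\begin{proof}
We may assume $\gamma\le1/50$. Let $d=\lfloor(\gamma/2)\log N\rfloor$. After padding, write $\nu=(\nu_1,\nu_2)$ and $b=(y,b')$ with $\nu_1,y\in\{0,1\}^d$. Then $\nu_2$ takes at least $N^{\gamma/2}$ values. Let $\epsilon$ be the savings for $(\gamma/10)$-blocked $R,S$. Apply Lemma~\ref{lem:swap} to $U=R\circ Z$ and the pair $(\nu_1,y)$, with $\log|H|=\lfloor\min\{\epsilon/2,\gamma/20\}\log N\rfloor$.

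Let $\tau\ne0$. The matrix $Z^\tau$ does not depend on $\mu$, so it is row-blocked. Since $R$ does not depend on $\nu_1$, the matrix $R^\tau$ does not depend on the at least $d/4$ bits of $y$ in the support of $\tau$. So $R^\tau$ is $(\gamma/10)$-\emph{column}-blocked. All terms $\ip{Z^\tau\circ R^\tau,V}$ together therefore cost $O(N^{2-\epsilon/2})$.

To compute $\overline U=\sum_\tau R^\tau\circ Z^\tau$, fix $i$, $b'$ and an orbit representative $(\nu_1,y)$. The values for all $(\mu,\nu_2)$ form a matrix product with inner index $\tau$. The naive total cost is $O(N^2)$, so (F1) gives positive savings. Finally, $\overline U$ splits into $O(1)$ symmetric matrices, so $\ip{\overline U,V}$ is fast.
\end{proof}

We use this lemma to obtain class sums. Suppose that $R$ is constant on cells. Given a grid partition, add zero rows to $V$ for the unused labels, and let $Z$ have a row of new indeterminates for each class. Then $(R,Z)$ is a crossed pair, in which $i$ also specifies the tile. The derivatives of $\ip{R\circ Z,V}$ with respect to $Z$ are the class sums of $R\circ V$. By (F3),
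\begin{equation}\label{eq:grad}
\text{if $\ip{R\circ Z,V}$ is fast for crossed pairs, then the class sums of $R\circ V$ are fast.}
\end{equation}

\subsection{Any number of lookups}

\begin{proposition}\label{prop:main}
For all $L\ge1$ and $\gamma>0$, $\ip{R\circ S,M_1\circ\dots\circ M_L}$ is fast for $\gamma$-blocked $R,S$ and lookup factors $M_\ell$.
\end{proposition}
\begin{proof}
We use induction on $L$, for all $\gamma$ simultaneously. Lemma~\ref{lem:one} is the case $L=1$. Let $L\ge2$, let $\epsilon$ be the savings for $L-1$ and $\gamma/2$, and put $\sigma=\min\{\gamma,\epsilon\}/50$. Normalize the instance.

To make $M_1$ row-aligned, apply Lemma~\ref{lem:align} with
\[U=R\circ M_2,\qquad V=M_1\circ S\circ M_3\circ\dots\circ M_L.\]
Condition (a) follows from Lemmas~\ref{lem:one}, \ref{lem:sym} and~\ref{lem:cross} together with~\eqref{eq:grad}. Condition (b) is the induction hypothesis. Next, exchange the roles of $M_1$ and $M_2$ to make $M_2$ row-aligned. This leaves $M_1$ untouched, since it is now part of $U$. Then perform the same two steps on the columns, with the roles of $R$ and $S$ exchanged. All four steps keep the instance normalized. For each of the first three, condition (c) is the conclusion of the next.

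It remains to treat instances in which $M_1$ and $M_2$ are aligned. On rows where both weights are nonzero, $f_2-f_1$ takes at most $N^{12\sigma}$ values. The same holds for $g_2-g_1$ on columns. Restrict to values $\delta$ and $\delta'$ of these differences by setting the other weights to zero. Then $M_1\circ M_2$ is a single lookup factor with addresses $f_1,g_1$ and polynomial
\[F(z)=F_1(z)\,F_2(z+\delta+\delta').\]
The sum of the degrees has not increased. By induction, the total time is $O(N^{24\sigma+2-\epsilon})=O(N^{2-\epsilon/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Fix $t\ge2$ large enough for Proposition~\ref{prop:main} with $\gamma=1/2$. Let $q=\lceil n^{1/t}\rceil$, and choose the least $e$ with $2^{e-1}\ge2qtL+2$. Then $N=\Theta(n)$. Write every address as a vector of $t$ digits in base $q$. Define $\tilde F_\ell(z)=F_\ell(\sum_iz_iq^{i-1})$ for $z\in[2q-1]^t$, with value zero if the argument is out of range.

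For a prime $p\in(2^{e-1},2^e]$, interpolate $\tilde F_\ell$ by a polynomial over $\F_p$ of total degree at most $2qt$. Tabulating it on $\F_p^t$, one coordinate at a time, costs $O(pN)$. Take $R=1$ and $S(a,b)=x_a$. The required sums modulo $p$ are the derivatives with respect to the $x_a$, which Proposition~\ref{prop:main} and (F3) provide. The sums are polynomially bounded, so $O(1)$ such primes determine them.
\end{proof}

\section{A third variable allows larger tables}

Throughout this section, $\eta_0=10^{-4}$. It matters that this constant does not depend on $L$.

\begin{theorem}\label{thm:triple}
For every $L$ there is $\epsilon>0$ with the following property. Let $|A|,|B|,|C|\le n$ and $m\le n^{1+\eta_0}$. Given maps $f_\ell,g_\ell,h_\ell$ from $A,B,C$, respectively, to $[m]$, and polynomially bounded tables $F_\ell:[3m]\to\Z$, the sums
\[\sum_{a\in A}\ \prod_{\ell=1}^LF_\ell\big(f_\ell(a)+g_\ell(b)+h_\ell(c)\big)\qquad(b\in B,\ c\in C)\]
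can all be computed deterministically in time $O(n^{3-\epsilon})$.
\end{theorem}

\subsection{Factors with few distinct rows}

We first stay with matrices. A \emph{thin factor} has the form $\alpha(a)\Phi(f(a),b)$ with $f(a)\in\F_p^t$, where each $\Phi(\cdot,b)$ is a tabulated polynomial of degree at most $p-2$ in the first $\lfloor t/40\rfloor$ coordinates only.

Suppose the rows of an explicit matrix are scalar multiples of $N^{1/50}$ given vectors. Then it is a thin factor, for large $t$. Indeed, assign to the vectors distinct points of the grid $[\lfloor p/t\rfloor]^{\lfloor t/40\rfloor}$, and interpolate each column.

\begin{lemma}\label{lem:thin}
For all $L\ge0$ and $\gamma>0$, $\ip{R\circ S,M_1\circ\dots\circ M_L}$ is fast for $\gamma$-blocked $R,S$ and thin factors $M_\ell$.
\end{lemma}
\begin{proof}
For a single thin factor $M$, both $\ip{Z,M}$ and $\ip{W,M}$ are fast by (F2). Indeed, the sums of $M$ over the classes of $Z$ form one product with inner dimension at most $N^{1/40}$. For a symmetric $W$ and an orbit $o$ of the first $d$ bits, the orbit sums of $M$ form a product with outer dimensions $N/2^d$ and inner dimension at most $|o|N^{1/40}$.

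We now use induction on $L$. For $L=0$, sum $R$ over the classes of $S$, sum $S$ over the classes of $R$, and take the inner product of the results. For $L\ge1$, let $\epsilon$ be the savings for $L-1$ and $\gamma/2$. Normalize, and make $M_1$ row-aligned with $\sigma=\min\{\gamma,\epsilon\}/50$.
\begin{itemize}
\item If $L=1$, take $U=R\circ S$ and $V=M_1$. Lemma~\ref{lem:RS} gives (a), and the first paragraph gives (b).
\item If $L\ge2$, take $U=R\circ M_2$ and let $V$ be the product of the other factors. The case $L=1$, the first paragraph, Lemma~\ref{lem:cross} and~\eqref{eq:grad} give (a). Induction gives (b).
\end{itemize}
A row-aligned $M_1$ is a sum of $N^{6\sigma}$ matrices $\alpha'(a)\Phi(u(a)+\delta,b)$. Absorb $\alpha'$ into $S$. The other factor does not depend on the last $r$ digits of $a$, so absorb it into $R$. This leaves $L-1$ thin factors and proves (c).
\end{proof}

\begin{lemma}\label{lem:thincross}
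Let $V$ be the entrywise product of $L$ explicit matrices, the rows of each being multiples of $N^{1/200}$ given vectors. For all $L$ and $\gamma>0$, $\ip{R\circ Z,V}$ is fast for $\gamma$-crossed pairs.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:cross} and~\ref{lem:thin}, it suffices to handle $\ip{W,V}$ for a $\gamma'$-symmetric $W$. Move the first $d$ column bits into the row index. The $H$-orbits are now classes of equal rows of $W$. Fill each up to $|H|$ rows, adding zero rows to $V$. This at most doubles the size.

Let $N_2=2^{e\lfloor0.99t\rfloor}$. Cut the matrices into $O(N^2/N_2^2)$ pieces of size $N_2\times N_2$, without splitting a class. In each piece $W$ is $\gamma'$-row-blocked. The rows of each explicit factor are multiples of at most $2^dN^{1/200}\le N_2^{1/50}$ vectors. Apply Lemma~\ref{lem:thin} with $N_2$ in place of $N$ and $S=1$.
\end{proof}

\subsection{Lookups with three summands}

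We now consider arrays indexed by a row $a$, a column $b$ and a \emph{layer} $c\in[N]$, and fast means time $O(N^{3-\epsilon})$. Blocked arrays have the same classes in all layers, but separate indeterminates. A lookup factor is
\[M(a,b,c)=\alpha(a)\beta(b)F\big(f(a)+g(b)+h(c)\big),\]
where $\deg F\le p-2$ and addresses have $t+\lceil\eta_0t\rceil$ coordinates. For large $t$, the extra coordinates take at most $N^{2\eta_0}$ values. To align rows, we regard $(b,c)$ as the column index; columns are treated symmetrically. We assume $\sigma\le10^{-4}$.

\begin{lemma}\label{lem:layers}
Let $V$ be a product of $L$ aligned lookup factors. Let $R$ be constant on row cells and $S$ on column cells. Then $\ip{R\circ S,V}$ is fast. So are the class sums of $R\circ V$, for grid partitions with any fixed parameter.
\end{lemma}
\begin{proof}
As in~\eqref{eq:grad}, the second task reduces to $\ip{R\circ Z,V}$, where $Z$ is constant on the classes of the grid partition. Let $T$ be the digit set of that partition. For the first task, let $T$ be the last $s$ positions.

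Choose a set $\Delta$ of $\lceil t/2\rceil$ positions disjoint from $T$. A \emph{region} is a set of pairs $(a,b)$ obtained by fixing all digits of $a$ and $b$ outside $T\cup\Delta$, and fixing $a_j+b_j\bmod2^e$ for all $j\in\Delta$. It has $N_1=2^{e(|\Delta|+2|T|)}$ pairs, and $N^{1/2}\le N_1\le N$. Regard these pairs as the rows of a matrix, and $N_1$ layers as its columns.

In this matrix $(R,S)$ is a crossed pair: the region is a union of products of a row cell and a column cell. Likewise $(R,Z)$ is a crossed pair after adding zero rows, since the region is a union of sets of the form $\text{tile}\times\{b\}$.

Within a region, $u(a)+u(b)$ takes at most $2^tp^{|T|}=O(N^{4\sigma})$ values. For an aligned factor, $f(a)+g(b)$ thus takes at most
\[O(N^{4\sigma+12\sigma+2\eta_0})=O(N^{0.0018})\le N_1^{1/200}\]
values on the pairs of nonzero weight. This value determines the row of the factor up to a scalar. So Lemma~\ref{lem:thincross} applies with $N_1$ in place of $N$. There are $N^3/N_1^2$ matrices, and the total time is $O(N^3/N_1^\epsilon)$.
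\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We show by induction on $L$ that $\ip{R\circ S,M_1\circ\dots\circ M_L}$ is fast for all $\gamma>0$. We need two facts about a single factor $M$, which need not be aligned.

First, $\ip{Z,M}$ is fast. As in Lemma~\ref{lem:fft}, each class of $Z$ needs one convolution, now of size $O(N^{1+2\eta_0})$, followed by $O(N^2)$ lookups.

Second, the class sums of $R\circ M$ are fast when $R$ is constant on cells. Group the pairs $(b,c)$ by $g(b)+h(c)$. There are at most $N^{1+2\eta_0}$ groups, so cutting and padding them into chunks of size $\lceil N^{1/2}\rceil$ leaves $O(N^2)$ pairs. Fix a chunk, a tile and an index $i$. Then $R\beta$ depends only on $\mu$ and $(b,c)$, and the rest of $M$ only on $(\nu,\mu)$. The sums over $\mu$ are a matrix product, and (F1) applies.

Now normalize and let $\sigma=\min\{\gamma/50,10^{-4}\}$. We align the factors in order. Suppose that $M_1,\dots,M_j$ are aligned and $j<L$. To align the rows of $M_{j+1}$, we choose $U$ as follows and let $V$ be the product of all other factors.
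\begin{itemize}
\item If $j\ge1$, take $U=R\circ M_1\circ\dots\circ M_j$. Lemma~\ref{lem:layers} gives (a), and induction gives (b).
\item If $j=0$ and $L\ge2$, take $U=R\circ M_2$. The second fact gives (a), and induction gives (b).
\item If $L=1$, take $U=R\circ S$. Lemma~\ref{lem:RS}, applied to each layer, gives (a). The first fact gives (b).
\end{itemize}
We then align the columns of $M_{j+1}$ symmetrically. The factors $M_1,\dots,M_j$ lie in $U$ and stay aligned. Once $j=L$, Lemma~\ref{lem:layers} finishes the computation. This completes the induction.

Finally, encode the input as in the proof of Theorem~\ref{thm:pair}, now with $t+\lceil\eta_0t\rceil$ digits in base $q$ and $2^{e-1}\ge6qt+2$. Take $R(a,b,c)=x_{b,c}$ and $S=1$, differentiate, and combine $O(1)$ primes.
\end{proof}

\section{Application: Deciding sentences of $\FOPZ$}

We turn inequalities into equations by the bit-level trick of Vassilevska Williams and Williams~\cite{VW}, as do Gokaj and K\"unnemann. We need it in an arbitrary base.

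\begin{lemma}\label{lem:round}
Let $q\ge2$, let $y_1,\dots,y_m$ be integers with $|y_i|<q^J$, and put $\Delta_j=\sum_i\lfloor y_i/q^j\rfloor$. If $\Delta_j\ge0$ for some $j$, then $\sum_iy_i\ge0$. If $\sum_iy_i\ge0$, then exactly one $j\le J$ satisfies
\[0\le\Delta_j\le mq\quad\text{and}\quad(j=J\ \text{ or }\ {-m}\le\Delta_{j+1}\le-1).\]
\end{lemma}
\begin{proof}
We have $q\Delta_{j+1}\le\Delta_j\le q\Delta_{j+1}+m(q-1)$ and $\Delta_J\le0$. So the indices with $\Delta_j\ge0$ form an initial segment of $0,\dots,J$. Its last element, and no other, satisfies the condition.
\end{proof}

\subsection{Narrow sentences with three quantifiers}

We first extend Theorem~\ref{thm:pair} to sparse tables over a large universe.

\begin{lemma}\label{lem:sparse}
Let $|A|,|B|\le n$. For $\ell=1,\dots,L$, let $f_\ell:A\to\Z$, $g_\ell:B\to\Z$ and $w_\ell:\Z\to\Z$, where $w_\ell$ has support of size $O(n)$ and all numbers are polynomially bounded. Then the sums $\sum_b\prod_\ell w_\ell(f_\ell(a)+g_\ell(b))$, for all $a$, can be computed in expected time $O(n^{2-\epsilon})$ for some $\epsilon>0$.
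\end{lemma}
\begin{proof}
Let $\eta=\epsilon_L/4$, and choose a random prime $\pi\in[n^{1+\eta},2n^{1+\eta}]$. Reduce all addresses modulo $\pi$, and set $F_\ell(z)=\sum_{z'\equiv z}w_\ell(z')$. Theorem~\ref{thm:pair} evaluates the reduced instance in time $O(n^{2-\epsilon_L/2})$.

Fix $\ell$. A \emph{false match} is a triple $(x,y,z)\in f_\ell(A)\times g_\ell(B)\times\operatorname{supp}w_\ell$ with $x+y\equiv z\pmod\pi$ but $x+y\ne z$. A nonzero polynomially bounded integer is divisible by $\pi$ with probability $\tOh(n^{-1-\eta})$. So we expect $\tOh(n^{2-\eta})$ false matches, and $\tOh(n^{2-\eta})$ pairs $(a,b)$ that give rise to one. All other pairs contribute correctly. It therefore suffices to list the false matches and to correct the affected pairs individually.

In expectation, $\tOh(n^{1-\eta})$ elements of $f_\ell(A)$ share their residue with another element. For these we scan $g_\ell(B)$ and look up $z$ by its residue. We do the same for such elements of $g_\ell(B)$. For the remaining elements we use the standard self-reduction of $3$-SUM (see~\cite{LVWW}). Sort both sets by residue and cut them into groups of $Y=\lceil n^{\eta/4}\rceil$ elements. A pair of groups is \emph{relevant} to $z$ if $z\bmod\pi$ or $(z\bmod\pi)+\pi$ lies between its least and greatest residue sum.

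For either target, no relevant pair can be strictly later than another in both sorted orders. So $O(n/Y)$ pairs are relevant to $z$, and a monotone scan finds them. For each pair of groups, cut its relevant $z$'s into sets of size at most $Y$. We obtain $O(n^2/Y^2)$ subproblems of size $Y$.

Whether a subproblem has a false match is an existential three-quantifier sentence about the values and their residues, with numbers of size $Y^{O(1)}$. By \cite[Theorem~1]{GK}, such a sentence reduces to $3$-SUM with polylogarithmic overhead. By~\cite{AV}, $3$-SUM on $Y$ polynomially bounded integers takes time $O(Y^{1.9992})$. We search each positive subproblem exhaustively in time $O(Y^3)$. The expected time for listing is $\tOh(n^2/Y^{0.0008}+n^{2-\eta}Y^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
It suffices to count, for every $a$, the elements $b$ for which no $c$ satisfies $\psi^*$. Each literal compares a coordinate of $z=v(a)+v'(b)$ with an affine function of $c$, for suitable linear maps $v,v'$. Consider one clause. Discard the elements $c$ that violate a literal involving only $c$. Group the others by the right-hand sides of the linking equations. Different groups accept disjoint sets of vectors $z$.

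Suppose that the other linking literals are at most three inequalities. On those coordinates, a group of $m$ elements accepts a union of $m$ orthants in dimension at most three. Within our bounded universe they may be replaced by congruent cubes. A union of $m$ congruent axis-parallel cubes in $\mathbb R^3$ can be partitioned into $O(m)$ disjoint boxes in time $O(m\log^2m)$; see~\cite[Section~6]{GK}, which builds on~\cite{CDEK}. Literals without $c$ restrict further coordinates to one or two intervals. So the clause accepts a disjoint union of $O(n)$ boxes.

Suppose instead that they are disequations $z_1\ne\lambda_1(c),\dots,z_j\ne\lambda_j(c)$. The polynomials $\prod_i(z_i-\lambda_i(c))$ of one group span a space of dimension at most $2^j$. Keep only elements $c$ that give a basis. This does not change the accepted set. We can then split the kept elements into $2^j$ sets with at most one element per group. Each of these sets again accepts a disjoint union of $O(n)$ boxes.

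Thus the indicator that no $c$ satisfies $\psi^*$ equals $\prod_{i=1}^L(1-X_i(z))$. Here $L$ depends only on $\phi$, and each $X_i$ is a sum of $O(n)$ indicators of boxes. Apply Lemma~\ref{lem:round} with $q=2$ and $m=3$ to every side of every box. By uniqueness, the indicator of a side is a sum of $O(\log n)$ indicators of systems of equations. Multiply out, and encode each system as one equation in a sufficiently large base. This writes $X_i$ as a sum of polylogarithmically many terms $w(f(a)+g(b))$ with $|\operatorname{supp}w|=O(n)$. Expanding the product gives polylogarithmically many instances of Lemma~\ref{lem:sparse}, each with at most $L$ factors.
\end{proof}

\subsection{Arbitrary sentences with at least four quantifiers}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By enumerating the first $k-4$ variables we may assume $k=4$. By negating we may assume $Q_4=\exists$. It suffices to count, for all $(x_1,x_2)$, the elements $x_3$ for which no $x_4$ satisfies $\psi$.

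Write $\psi$ as a disjunction of conjunctions of at most $D$ inequalities $\sum_{i=1}^4\lambda_i(x_i)\ge0$. Apply Lemma~\ref{lem:round} with $q=\lceil n^{\eta_0/(2D)}\rceil$, so that $J=O(1)$. An inequality holds if and only if $0\le\Delta_j\le4q$ for some level $j\le J$. Fix a conjunction and a level for each of its inequalities. Some $x_4$ meets these conditions if and only if the vector of rounded sums of the first three terms lies in an explicit set of size $O(nq^D)$. Encode vectors as integers. Then $\exists x_4\,\psi$ becomes a disjunction of $O(1)$ tests
\[z:=f(x_1)+g(x_2)+h(x_3)\in E,\qquad |E|=O(n^{1+\eta_0/2}).\]
After shifting, $f,g,h\ge0$, and $E$ and all sums lie in $[q^{J'}]$ for a constant $J'$.

We express each test by $O(1)$ small tables, as in a Bloom filter~\cite{Bloom}. For $0\le j\le J'$, let $z_j\in[3q^j]$ be the sum of the three residues of $f,g,h$ modulo $q^j$. Let $E_j$ be the set of $y\in[3q^j]$ that are congruent modulo $q^j$ to an element of $E$. For $j\ge1$, let $E'_j$ be the set of $y\in[3q^j]\setminus E_j$ that are congruent modulo $q^{j-1}$ to an element of $E$. Then $|E_j|\le3|E|$ and $|E'_j|=O(n^{1+\eta_0})$.

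For a fixed $y\in E'_j$, only an $\tOh(n^{-\eta_0/2})$ fraction of the primes $\pi\in[n^{1+\eta_0}/2,n^{1+\eta_0}]$ satisfy $y\bmod\pi\in E_j\bmod\pi$. So we can greedily choose $O(1)$ primes such that every $y\in E'_j$ fails this condition for one of them. Trying all primes takes time $\tOh(n^{2+2\eta_0})$.

We claim that $z\in E$ if and only if $z_j\bmod\pi\in E_j\bmod\pi$ for all $j\ge1$ and all primes chosen for $j$. We may assume $E\ne\emptyset$, so that $z_0\in E_0$. If $z\in E$, all conditions hold. Otherwise $z_{J'}\notin E_{J'}$. For the least $j$ with $z_j\notin E_j$ we have $z_j\in E'_j$, so a condition fails.

Each condition is a lookup at a sum of three addresses in $[\pi]$. The indicator that no $x_4$ satisfies $\psi$ is therefore a Boolean function of $O(1)$ lookups. Expand it as a multilinear polynomial, and apply Theorem~\ref{thm:triple} to each monomial, with $x_3$ in the role of $a$.
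\end{proof}

\section{Future Work}\label{sec:future}

The reduction of Section~\ref{sec:four} also turns a three-quantifier sentence into $L$ lookups in tables of size $n^{1+\eta}$, for any fixed $\eta>0$; the primes can be chosen at random. However, $L$ grows as $\eta$ shrinks, whereas padding lets Theorem~\ref{thm:pair} tolerate only $\eta$ up to about $\epsilon_L/2$. A positive answer to the next question would close this gap. It would give truly subquadratic algorithms for Pareto Sum Verification and for Hausdorff Distance under $n$ Translations in every dimension.
\begin{center}
\em Does Theorem~\ref{thm:pair} hold for tables of size $n^{1+\eta}$, for some $\eta>0$ independent of $L$?
\end{center}
Our savings also decay very quickly with the number of lookups, because every swap step must be much cheaper than the next.
\begin{center}
\em Can $\epsilon_L$ be made inverse polynomial in $L$?
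\end{center}

\end{document}
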